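\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qal}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
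\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Ferrigno's theorem on isogeny relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an asymmetric curve over $\Qal$ in a product of fibered powers of two Legendre families, along which the marked points satisfy no linear relation identically. Ferrigno proved that the curve has only finitely many points at which the two elliptic curves are isogenous and the marked points become linearly dependent. We give a shorter proof, in which one counting argument covers constant and non-constant factors, with or without complex multiplication. Apart from classical facts, it uses only the isogeny estimate for elliptic curves, the definability of $\wp$ and o-minimal point counting.
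\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For $\lambda\in Y(2)=\A^1\setminus\{0,1\}$, write $E_\lambda$ for the elliptic curve
\[ y^2=x(x-1)(x-\lambda) \]
and $J(\lambda)$ for its $j$-invariant. Fix $m,n\geq1$ and form the family $E_\lambda^m\times E_\mu^n\to Y(2)\times Y(2)$. An irreducible curve $\cC$ in this family comes with two functions $\lambda,\mu$, with points $P_1,\dots,P_m$ of $E_\lambda$, and with points $Q_1,\dots,Q_n$ of $E_\mu$. We call $R_1$ and $R_2$ the endomorphism rings of $E_\lambda$ and $E_\mu$ at a geometric generic point of $\cC$. Thus $R_1=\Z$ unless $\lambda$ is constant and $E_\lambda$ has complex multiplication (CM), and likewise for $R_2$.

\begin{definition}\label{def:asym}
Suppose that $\cC$ does not lie in a fiber. It is \emph{asymmetric} if the two coordinate functions have different degrees on the image of $(J(\lambda),J(\mu)):\cC\to\A^2$. Constant functions have degree $0$.
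\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Fer24}.

\begin{theorem}[Ferrigno]\label{thm:main}
Let $\cC\subseteq E_\lambda^m\times E_\mu^n$ be an irreducible curve over $\Qal$ which does not lie in a fiber and is asymmetric. Assume that, generically on $\cC$, the curves $E_\lambda$ and $E_\mu$ are not isogenous, the $P_i$ are linearly independent over $R_1$, and the $Q_i$ are linearly independent over $R_2$. Then only finitely many $c\in\cC(\C)$ admit an isogeny $\phi:E_{\mu(c)}\to E_{\lambda(c)}$ and a non-zero vector $(\alpha,\beta)\in\End(E_{\lambda(c)})^{m+n}$ with
\begin{equation}\label{eq:rel}
\sum_{i=1}^m\alpha_iP_i(c)+\sum_{i=1}^n\beta_i\,\phi(Q_i(c))=O.
\end{equation}
\end{theorem}

This case of the Zilber--Pink conjecture complements results of Barroero and Capuano \cite{BC16,BC17} and of Barroero \cite{Bar19}. When one factor is constant, it also follows from a theorem of Dill \cite{Dil21}, as explained in \cite{Fer24}. Related later work treats CM fibers of abelian schemes \cite{Fer26} and arbitrary curves in $Y(1)^3$ \cite{Pap26}. A preprint on the conjecture for general mixed Shimura varieties has also been announced \cite{Ope26}; we have not examined it. None of these results is used here.

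Like \cite{Fer24}, we follow the strategy of Pila and Zannier \cite{PZ08}, and we keep three of the tools used there. These are the isogeny estimate of Masser and W\"ustholz in the form of \cite{GR14}, the definability of $\wp$ \cite{PS04}, and the Pila--Wilkie theorem in the form of \cite{HP16}. The rest of the proof changes in three ways.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The coefficients of the relation are not counted.} As complex numbers, $\alpha$ and $\beta$ stay the same along at least half of the Galois orbit of $c$. We therefore make them the parameters of a definable family, and count just six integers, whatever $m$ and $n$ are. Complex multiplication then plays no part in the counting. This removes the division of \cite{Fer24} into three cases, the appeal to Andr\'e's theorem \cite{And98}, and the preliminary isogeny which separates the constant points.

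\item \emph{Only one function of the logarithms is needed on each factor.} With $\alpha$ and $\beta$ fixed, the logarithms of the $m+n$ points enter only through two linear combinations. We prove the independence that we need by looking at subgroups of $\SL_2(\C)\ltimes\C^2$ (Lemma \ref{lem:indep}). This replaces the two functional transcendence theorems quoted in \cite{Fer24}, namely \cite[Corollary 2.5]{BC17} and \cite[Theorem 7.1]{Dil21}. The second of these rests on Gao's work on mixed Shimura varieties.

\item \emph{A small relation is found directly.} One determinant and the pigeonhole principle suffice (Lemma \ref{lem:small}). This replaces \cite[Lemma 6.1]{BC16}, together with the estimates for torsion and for small heights behind it.
\end{enumerate}

Siegel's class number estimate and Orr's bound for isogeny matrices are not needed either. The elementary inequalities \eqref{eq:lattice} and \eqref{eq:tau} take their place.

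Several of the ideas come from earlier work. Lemma \ref{lem:height} and its proof are due to Habegger \cite{Hab10} and Habegger and Pila \cite{HP12}. The use of monodromy to prove the independence of logarithms goes back to Bertrand \cite{Ber90} and Andr\'e \cite{And92}. In particular, Step 1 in the proof of Lemma \ref{lem:indep} is a known argument, which combines Sah's central element trick with the Mordell--Weil theorem. Lemma \ref{lem:small} is a crude form of results of Masser \cite{Mas88,Mas89}. Its proof uses his device of comparing a point with a large multiple of it, carried out with the interpolation determinants of Laurent \cite{Lau94}.

The constants implied by $\ll$ and $O(\cdot)$ depend only on $\cC$ and on data fixed with it, unless we say otherwise. They never depend on $c$, $\alpha$ or $\beta$.

\section{Preliminaries}

After discarding finitely many points, we replace $\cC$ by a smooth affine curve $S$ over a number field $k\subset\C$, with smooth completion $\overline S$. Let $E$ and $E'$ be the elliptic schemes $E_\lambda$ and $E_\mu$ over $S$, and put $j_1=J(\lambda)$ and $j_2=J(\mu)$. The degrees of $j_1$ and $j_2$ on $\overline S$ are those of Definition \ref{def:asym} multiplied by the same positive integer, so they are different.

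\subsection{Isogenies and relations}\label{sec:isog}
We identify an endomorphism of an elliptic curve over $\C$ with the complex number by which it multiplies invariant differentials. A \emph{relation at $c$} is a triple $(\phi,\alpha,\beta)$ as in Theorem \ref{thm:main}. Let $\Sigma\subseteq S(\C)$ be the set of points at which there is a relation.

If $\phi$ has degree $N$ and dual $\widehat\phi$, applying $N\widehat\phi$ to \eqref{eq:rel} gives
\[ \sum (N\alpha_i)\,\widehat\phi(P_i(c))+\sum (N^2\beta_i)\,Q_i(c)=O. \]
The coefficients lie in $\End(E'_c)$, because $Na=\widehat\phi a\phi$ for $a\in\End(E_c)$. So the theorem is symmetric in the two factors, and we assume from now on that
\[ \deg j_1<\deg j_2. \]
In particular $\mu$ is not constant.

If there is a relation at $c$, then there is one with any prescribed isogeny $\phi_0:E'_c\to E_c$. Indeed, multiply \eqref{eq:rel} by $\deg\phi_0$ and use $(\deg\phi_0)\phi=(\phi\widehat\phi_0)\phi_0$.

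The $j$-invariants of two isogenous curves satisfy a modular equation $\Phi_N(X,Y)=0$. Since $\Phi_N\in\Z[X,Y]$ is absolutely irreducible and has the same degree in both variables,
\begin{equation}\label{eq:moddeg}
\Phi_N(f,g)=0\ \Longrightarrow\ \deg f=\deg g\qquad\text{for }f,g\in\C(S).
\end{equation}
Hence no $\Phi_N(j_1,j_2)$ vanishes identically, and $\Sigma\subseteq S(\Qal)$.

\subsection{Uniformization}\label{sec:unif}
Let $\fF$ be the standard fundamental domain for $\SL_2(\Z)$. For $\tau\in\fF$ put $\Lambda_\tau=\Z+\Z\tau$ and $\cL_\tau=[0,1)+[0,1)\tau$. Since $|\tau|\geq1$ and $|\Re\tau|\leq\frac12$, we have
\begin{equation}\label{eq:lattice}
|a+b\tau|^2\geq a^2-|ab|+b^2\geq\tfrac34\max\{a^2,b^2\}\qquad(a,b\in\R).
\end{equation}
By a \emph{uniformization} of a complex Legendre curve $E_\lambda$ we mean an isomorphism of complex Lie groups $\C/\Lambda_\tau\to E_\lambda(\C)$ with $\tau\in\fF$. The uniformizations are exactly the maps of the form
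\begin{equation}\label{eq:unif}
z\longmapsto\Bigl(\kappa^2\wp_\tau(z)+\tfrac{1+\lambda}{3},\ \tfrac12\kappa^3\wp_\tau'(z)\Bigr),\qquad\kappa\in\C^\times,
\end{equation}
which take their values in $E_\lambda$.

Let $U\subset S(\C)$ be a disc. A \emph{branch} on $U$ consists of a holomorphic basis $\omega_1,\omega_2$ of the periods of $dx/y$ on $E$, holomorphic logarithms $\zeta_i=\int_O^{P_i}dx/y$, and similar functions $\omega'_1,\omega'_2,\zeta'_i$ for $E'$ and the $Q_i$. There are countably many branches on $U$, and each can be continued along every path in $S(\C)$.

\begin{lemma}\label{lem:indep}
Fix a branch and $(\alpha,\beta)\in\C^{m+n}$. Put $\zeta=\sum\alpha_i\zeta_i$ and $\zeta'=\sum\beta_i\zeta'_i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The non-constant functions among $\omega_1,\omega_2,\zeta,\omega'_1,\omega'_2,\zeta'$ are algebraically independent over $\C$. They include $\omega'_1$ and $\omega'_2$.
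\item If $(\alpha,\beta)$ occurs in a relation at some point, they include at least one of $\zeta$ and $\zeta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega$ for the column with entries $\omega_1,\omega_2$. Continuation along a loop $\gamma$ sends $\omega$ to $A_\gamma\omega$ and $\zeta_i$ to $\zeta_i+v_{i,\gamma}\omega$, with $A_\gamma\in\SL_2(\Z)$ and rows $v_{i,\gamma}\in\Z^2$. Put $v_\gamma=\sum\alpha_iv_{i,\gamma}$. Then $\gamma$ acts on $(\omega,\zeta)$ through the element $(A_\gamma,v_\gamma)$ of the group
\[ \cG=\left\{(A,v):=\begin{pmatrix}A&0\\ v&1\end{pmatrix}\ :\ A\in\SL_2(\C),\ v\in\C^2\right\}. \]
We call its elements $(1,v)$ translations. Similarly, $\gamma$ acts on $(\omega',\zeta')$ through some $(A'_\gamma,v'_\gamma)$. Let $G\subseteq\cG\times\cG$ be the Zariski closure of the resulting image of $\pi_1(S(\C))$, and let $G_1,G_2$ be its projections.

\smallskip
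\emph{Step 1. If $\lambda$ is not constant, then $G_1=\SL_2(\C)$ for $\alpha=0$ and $G_1=\cG$ for $\alpha\neq0$. The same holds for $G_2$ and $\beta$.}

The $A_\gamma$ form a subgroup of finite index in $\SL_2(\Z)$, because this is true of the Legendre family and $\lambda:S\to Y(2)$ is dominant. So $G_1$ maps onto $\SL_2(\C)$, which settles the case $\alpha=0$. Let $\alpha\neq0$ and suppose that $G_1\neq\cG$. The translations in $G_1$ form a proper $\SL_2(\C)$-stable subspace of $\C^2$, so $G_1\to\SL_2(\C)$ is bijective. Its element above $-1$, say $(-1,2b)$, is then central. Commutation with $(A_\gamma,v_\gamma)$ reads
\[ \sum\alpha_iv_{i,\gamma}=b(1-A_\gamma)\qquad\text{for all }\gamma. \]
This homogeneous linear system in $(\alpha,b)$ has integer coefficients. It therefore has an integer solution $(a,b_0)$ with $a\neq0$. The function $\sum a_i\zeta_i+b_0\omega$ is then a single-valued logarithm of $P=\sum a_iP_i$ on $S(\C)$. Dividing it by an integer $s\geq1$ and exponentiating gives a holomorphic section of the finite \'etale cover $[s]^{-1}(P)\to S$, and such a section is algebraic. So $P$ is divisible by every $s$ in $E(\C(S))$. As $j_1$ is not constant, this group is finitely generated \cite[Theorem III.6.1]{Sil94}. Hence $P=O$, contrary to the independence of the $P_i$.

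\smallskip
\emph{Step 2. We have $G=G_1\times G_2$.}

Otherwise $\{g:(1,g)\in G\}$ is a proper normal subgroup of $G_2$. Such a subgroup has trivial image in $\PGL_2(\C)$. Indeed, a normal subgroup with non-trivial image maps onto $\SL_2(\C)$, and in $\cG$ the commutators of an element $(-1,v)$ with the translations give all translations. Therefore the surjection $G\to G_2\to\PGL_2(\C)$ factors through $G_1$.

It follows that $G_1$ does not consist of translations, so $\lambda$ is not constant and Step 1 applies to $G_1$. The kernel of the natural map $G_1\to\PGL_2(\C)$ is solvable and normal, so our surjection kills it. The two maps thus differ by an automorphism of the algebraic group $\PGL_2(\C)$, which is inner. So there is an $M\in\GL_2(\C)$ with
\[ MA'_\gamma=\pm A_\gamma M\qquad\text{for all }\gamma. \]
With the signs fixed, this is again a linear system with integer coefficients. We may therefore take $M\in\GL_2(\Q)$, scaled so that $M^{-1}$ is integral.

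The entries of $M\omega'$ now span a lattice containing the periods of $E'$, and $\gamma$ sends $M\omega'$ to $\pm A_\gamma M\omega'$. This lattice defines a quotient $E''$ of $E'$ by a finite subgroup scheme, which has the same monodromy as $E$ up to sign. But the monodromy up to sign determines the poles of the $j$-invariant. Namely, there is a pole of order $e\geq1$ at a point of $\overline S\setminus S$ exactly when the local monodromy is $\GL_2(\Z)$-conjugate to $\pm\begin{psmallmatrix}1&e\\0&1\end{psmallmatrix}$; see \cite[Section V.10]{BHPV04}. So $\deg j(E'')=\deg j_1$, while \eqref{eq:moddeg} gives $\deg j(E'')=\deg j_2$. This contradicts asymmetry.

\smallskip
\emph{Step 3. Conclusion.}

Let $X_1\subseteq\C^3$ be the Zariski closure of the $G_1$-orbit of a value of $(\omega,\zeta)$, and define $X_2$ likewise. By Step 1, $X_2$ is $\C^3$ if $\beta\neq0$ and $\C^2\times\{0\}$ if $\beta=0$. The same holds for $X_1$ and $\alpha$ when $\lambda$ is not constant. When $\lambda$ is constant, so is $\omega$, and $d\zeta$ extends to a holomorphic differential on $\overline S$. Then either $\zeta$ is constant and $X_1$ is a point, or $d\zeta$ has a non-zero period and $X_1=\{\omega\}\times\C$.

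A polynomial identity between our six functions survives analytic continuation. It therefore holds on the $G$-orbit of any of their values, and so on $X_1\times X_2$ by Step 2. This proves (a). It also proves (b), unless $\beta=0$ and $\lambda$ is constant. In that case $\alpha$ is a non-zero element of $R_1^m$, and the morphism $\sum\alpha_iP_i:S\to E_\lambda$ vanishes at some point but not identically. So its logarithm $\zeta$ is not constant.
\end{proof}

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height and $h_F$ the stable Faltings height. On a Legendre curve over $\Qal$ we use the N\'eron--Tate height $\widehat h(R)=\lim 4^{-s}h(x(2^sR))$. It is a non-negative quadratic form, and an isogeny multiplies it by its degree. We need four standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Liouville's inequality: $\bigl|\log|a|\bigr|\leq[\Q(a):\Q]\,h(a)$ for $a\in\Qal^\times$.
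\item\label{H2} If $f\in\Qal(S)$ and $\theta>\deg f/\deg j_2$, then $h(f(c))\leq\theta h(j_2(c))+O_{f,\theta}(1)$ for $c\in S(\Qal)$ \cite[Section B.3]{HS00}.
\item\label{H3} On $E_\lambda(\Qal)$ we have $|\widehat h(R)-h(x(R))|\ll1+h(\lambda)$, with an absolute constant \cite{Zim76}.
\item\label{H4} For an elliptic curve $A$ over $\Qal$ we have $|h(j(A))-12h_F(A)|\ll\log(2+h(j(A)))$ \cite[Proposition 2.1]{Sil86}. An isogeny of degree $N$ changes $h_F$ by at most $\frac12\log N$ \cite[Lemma 5]{Fal83}.
\end{enumerate}
The function $j(\tau)-e^{-2\pi\sqrt{-1}\,\tau}$ is bounded on $\fF$. So \ref{H1} gives, for $\tau\in\fF$ with $j(\tau)$ algebraic,
\begin{equation}\label{eq:tau}
|\tau|\ll[\Q(j(\tau)):\Q]\,\bigl(1+h(j(\tau))\bigr),
\end{equation}
with an absolute constant. Our one deep arithmetic input is the isogeny estimate.

\begin{theorem}[{\cite[Th\'eor\`eme 1.4]{GR14}}]\label{thm:isog}
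Let $A$ and $A'$ be elliptic curves over a number field of degree $D$. If they are isogenous over $\Qal$, then some isogeny between them has degree at most $10^{13}D^2\max\{h_F(A),\log D,1\}^2$.
\end{theorem}

\section{O-minimality and definable sets}

Throughout, \emph{definable} refers to the structure $\R_{\mathrm{an,exp}}$, and $\C$ is identified with $\R^2$. This structure is o-minimal and has analytic cell decomposition \cite{vdDM94}. We use the counting theorem for families, whose constant does not depend on the fiber.

\begin{theorem}[{\cite[Corollary 7.2]{HP16}}]\label{thm:count}
Let $W\subseteq\R^{l}\times\R^{r}\times\R^{s}$ be definable and let $\eps>0$. There is a constant $C=C(W,\eps)$ such that the following holds for all $a\in\R^l$ and $T\geq1$. Suppose that more than $CT^\eps$ points $p\in\R^s$ satisfy $(a,\xi,p)\in W$ for some $\xi\in\Z^r\cap[-T,T]^r$. Then the fiber $W_a$ contains a continuous path $(\xi(t),p(t))$, $0\leq t\leq1$, real analytic on $(0,1)$, with $\xi(t)$ semi-algebraic and $p(t)$ non-constant.
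\end{theorem}

Let $\cZ$ be the set of tuples
\[ p=(c,\tau,z_1,\dots,z_m,\tau',z'_1,\dots,z'_n),\qquad c\in S(\C),\quad\tau,\tau'\in\fF,\quad z_i\in\cL_\tau,\quad z'_i\in\cL_{\tau'}, \]
such that some uniformization $\C/\Lambda_\tau\to E_c(\C)$ sends every $z_i$ to $P_i(c)$, and some uniformization $\C/\Lambda_{\tau'}\to E'_c(\C)$ sends every $z'_i$ to $Q_i(c)$. Peterzil and Starchenko \cite{PS04} proved that $\wp_\tau(z)$ is definable on $\{(\tau,z):\tau\in\fF,\ z\in\cL_\tau\setminus\{0\}\}$. Its derivative is then definable too, and \eqref{eq:unif} shows that $\cZ$ is definable.

\section{The main estimate}

For $(\alpha,\beta)\in\C^{m+n}$, $\xi\in\R^6$ and $p\in\cZ$, consider the conditions
\begin{equation}\label{eq:W}
u:=\xi_1+\xi_2\tau\neq0,\qquad u\tau'=\xi_3+\xi_4\tau,\qquad\sum\alpha_iz_i+u\sum\beta_iz'_i=\xi_5+\xi_6\tau.
\end{equation}
They define a definable set $W\subseteq\C^{m+n}\times\R^6\times\cZ$. Let $\cZ_{\alpha,\beta}(T)$ be the set of $p\in\cZ$ which satisfy \eqref{eq:W} for some $\xi\in\Z^6\cap[-T,T]^6$.

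\begin{proposition}\label{prop:main}
Let $\eps>0$. If $(\alpha,\beta)$ occurs in a relation at some point of $S$, then
\[ \#\cZ_{\alpha,\beta}(T)\leq C(W,\eps)\,T^\eps\qquad\text{for all }T\geq1. \]
\end{proposition}

\begin{proof}
Suppose not. Theorem \ref{thm:count} gives a path $(\xi(t),p(t))$ along which \eqref{eq:W} holds, with $\alpha$ and $\beta$ fixed. Let $c(t)$ be the first component of $p(t)$.

A uniformization pulls $dx/y$ back to a multiple of $dz$. So each point of $\cZ$ above a disc $U$ is obtained by evaluating, for some branch on $U$, the functions
\begin{equation}\label{eq:branch}
\tau=\omega_2/\omega_1,\qquad z_i=\zeta_i/\omega_1,\qquad\tau'=\omega'_2/\omega'_1,\qquad z'_i=\zeta'_i/\omega'_1.
\end{equation}
In particular the fibers of $\cZ\to S(\C)$ are countable, so $c(t)$ is not constant. Choose an open interval $I\subseteq(0,1)$ with $c(I)$ inside a disc $U$. One of the countably many branches satisfies \eqref{eq:branch} for uncountably many $t\in I$, and hence on all of $I$ by analyticity. Since $c(t)$ is analytic and non-constant, composition with it embeds the holomorphic functions on $U$ into the integral domain of complex-valued real analytic functions on $I$. We may thus apply Lemma \ref{lem:indep} in the fraction field of that domain.

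The field $\C(\xi)$ has transcendence degree at most $1$ over $\C$, because $\xi(t)$ is semi-algebraic. By \eqref{eq:W} we have $\tau'\in\C(\tau,\xi)$, and by Lemma \ref{lem:indep}(a) the function $\tau'$ is transcendental over $\C(\tau)$. So all the $\xi_i$ are algebraic over $\C(\tau,\tau')$. The last equation of \eqref{eq:W} now reads
\[ \frac{1}{\omega_1}\,\zeta+\frac{u}{\omega'_1}\,\zeta'=\xi_5+\xi_6\tau. \]
The two coefficients are non-zero, and both they and the right-hand side are algebraic over $F=\C(\omega_1,\omega_2,\omega'_1,\omega'_2)$. But by Lemma \ref{lem:indep} at least one of $\zeta,\zeta'$ is non-constant, and the non-constant ones are algebraically independent over $F$. This is a contradiction.
\end{proof}

\section{Arithmetic bounds}

For $c\in\Sigma$, put $D=[k(c):\Q]$ and let $N$ be the least degree of an isogeny $E'_c\to E_c$.

\begin{lemma}\label{lem:height}
For $c\in\Sigma$ we have $N\ll D^3$, and $h(f(c))\ll_fD$ for each $f\in\Qal(S)$.
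\end{lemma}

\begin{proof}
Put $h_0=h(j_2(c))$ and fix $\theta$ with $\deg j_1/\deg j_2<\theta<1$. By \ref{H4} and \ref{H2},
\[ h_0\leq h(j_1(c))+6\log N+O(\log(2+h_0))\leq\theta h_0+6\log N+O(\log(2+h_0)). \]
So $h_0\ll\log 2N$. Theorem \ref{thm:isog} and \ref{H4} then give $N\ll D^2\log^2(2ND)\ll D^2(ND)^{1/4}$, that is, $N\ll D^3$. Hence $h_0\ll D$, and \ref{H2} gives the last claim.
\end{proof}

The next lemma concerns a single Legendre curve. The constants in its proof are absolute, apart from the indicated dependence on $r$.

\begin{lemma}\label{lem:small}
Let $K\subset\C$ be a number field, let $\lambda\in K\setminus\{0,1\}$, and let $V_1,\dots,V_r\in E_\lambda(K)$ be linearly dependent over $\Z$. Let $H\geq2$ be an integer which bounds $[K:\Q]$, $h(\lambda)$ and every $\widehat h(V_i)$. Then $\sum b_iV_i=O$ for some non-zero $b\in\Z^r$ with $\max|b_i|\ll_rH^{2r+6}$.
\end{lemma}

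\begin{proof}
Fix a uniformization by $\C/\Lambda_\tau$, and regard $g=1/x$ as a function both on $E_\lambda$ and on $\C$. We have $g=(e_1-e_0)/(\wp_\tau-e_0)$, where $e_0$ and $e_1$ are the values of $\wp_\tau$ at the half-periods with $x=0$ and $x=1$. By \eqref{eq:lattice}, the series for the Weierstrass invariants of $\Lambda_\tau$ are bounded independently of $\tau$, and hence so are $e_0$ and $e_1$. The same holds for the series for $\wp_\tau(z)-z^{-2}$ on $|z|\leq\frac12$. So there is an absolute $\delta>0$ such that $g$ is holomorphic and $|g|\leq1$ on $|z|\leq2\delta$.

Let $L\geq2$ be an integer and put $\nu=L^4$. Call $R\in E_\lambda(K)$ \emph{small} if $\widehat h(R)\leq L^{-2}$ and $R$ is the image of some $z$ with $|z|\leq\delta/L$. We claim that there are fewer than $2\nu$ small points if $L$ is a large enough absolute multiple of $H$.

Suppose that there are at least $2\nu$. As $g$ has degree $2$, there are then small points, given by $z_1,\dots,z_\nu$, at which $g$ takes distinct values. Consider the $\nu\times\nu$ determinant
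\[ \Delta(s)=\det\bigl(g(sz_l)^a\,g(Lsz_l)^b\bigr), \]
with rows indexed by the pairs $0\leq a,b<L^2$ and columns by $1\leq l\leq\nu$.

First, $\Delta(1)\neq0$. Indeed, $g(Lz)=f(g(z))$ for a rational function $f(X)$ of degree $L^2$. Since $X$ has degree $L^2$ over $\C(f)$, the $\nu$ functions $X^af(X)^b$ are linearly independent over $\C$. A non-trivial combination of them has a numerator of degree at most $(L^2-1)+L^2(L^2-1)<\nu$, so it cannot vanish at all the $g(z_l)$.

Next, $\Delta(s)$ is holomorphic and bounded by $\nu!$ on $|s|\leq2$. Expand each row in powers of $s$. The coefficient of $s^q$ in any row is a multiple of $(z_1^q,\dots,z_\nu^q)$, so only choices of pairwise distinct exponents contribute to the determinant. Thus $\Delta$ vanishes to order at least $\nu(\nu-1)/2$ at $0$, and the Schwarz lemma gives
\[ |\Delta(1)|\leq\nu!\,2^{-\nu(\nu-1)/2}. \]

Finally, the $2\nu$ numbers $g(z_l)$ and $g(Lz_l)$ lie in $K$, and have height $\ll H$ by \ref{H3}. The determinant is a signed sum of $\nu!$ monomials, of degree less than $L^2$ in each of these numbers. So $h(\Delta(1))\ll\nu L^2H$, and \ref{H1} gives $-\log|\Delta(1)|\ll\nu L^2H^2$. Comparing the two estimates yields $\nu\ll L^2H^2$, that is, $L\ll H$. This proves the claim, and we fix $L$ as in the claim.

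Now let $B\geq1$ be an integer, and consider the $B^r$ sums $\sum b_iV_i$ with $0\leq b_i<B$. For the norm $\widehat h^{1/2}$, their images in $E_\lambda(K)\otimes\R$ lie in a ball of radius $rB\sqrt H$ in a subspace of dimension at most $r-1$. Cover this ball by $\ll_r(BH^2)^{r-1}$ sets of diameter at most $1/L$. By \eqref{eq:tau} we have $|\tau|\ll H^2$, so we can also cover $\cL_\tau$ by $\ll H^4$ sets of diameter at most $\delta/L$. Two sums which fall into the same set of each cover differ by a small point. The sums therefore take
\[ \ll_r(BH^2)^{r-1}\cdot H^4\cdot H^4=B^{r-1}H^{2r+6} \]
distinct values. For some $B\ll_rH^{2r+6}$ two of them must coincide, and their difference is the required relation.
\end{proof}

\begin{lemma}\label{lem:coeff}
There is an $\eta>0$, depending only on $m+n$, such that every $c\in\Sigma$ has a relation $(\phi,\alpha,\beta)$ with $\deg\phi\ll D^3$ and $|\alpha_i|,|\beta_i|\ll D^\eta$.
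\end{lemma}

\begin{proof}
By Section \ref{sec:isog} and Lemma \ref{lem:height}, there is a relation at $c$ with $\deg\phi=N\ll D^3$.

If $E_c$ has CM, write $\End(E_c)=\Z+\Z\rho$ with $\rho\in\fF$. The curve $\C/\Lambda_\rho$ has the same endomorphism ring, so $j(\rho)$ is conjugate to $j_1(c)$ over $\Q$ \cite[Proposition 13.2]{Cox13}. Hence \eqref{eq:tau} and Lemma \ref{lem:height} give $|\rho|\ll D^2$. (This way of bounding $\rho$ is well known; see for instance \cite{Fow26}.)

Let $V_1,\dots,V_r$ be the points $P_i(c)$ and $\phi(Q_i(c))$, followed in the CM case by their images under $\rho$. They are linearly dependent over $\Z$, and $r\leq2(m+n)$. By Lemma \ref{lem:height} and \ref{H3}, the heights $h(\lambda(c))$, $\widehat h(P_i(c))$ and $\widehat h(Q_i(c))$ are $\ll D$. As $\deg\phi\ll D^3$ and $\deg\rho=|\rho|^2\ll D^4$, we get $\widehat h(V_i)\ll D^8$.

The group $\Gal(\Qal/k(c))$ acts through a finite quotient on $\Hom(E'_c,E_c)\oplus\End(E_c)$, a lattice of rank at most $4$. Finite subgroups of $\GL_4(\Z)$ have bounded order, so the $V_i$ are all defined over one extension of $k(c)$ of bounded degree. Lemma \ref{lem:small} now applies with $H\ll D^8$. Since $1$ and $\rho$ are independent over $\Z$, the integer relation it provides gives a non-zero vector $(\alpha,\beta)$ of the required size.
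\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $c\in\Sigma$ and $D=[k(c):\Q]$, and take the relation $(\phi,\alpha,\beta)$ of Lemma \ref{lem:coeff}. The field $k'=k(\alpha,\beta)$ has degree at most $2$ over $k$, so $c$ has $\gg D$ conjugates $\sigma(c)$ with $\sigma\in\Gal(\Qal/k')$. Such a $\sigma$ carries $dx/y$ to $dx/y$ and fixes the numbers $\alpha_i$ and $\beta_i$. Therefore $(\sigma(\phi),\alpha,\beta)$ is a relation at $\sigma(c)$, with the same coefficients.

For each conjugate, choose a point $p=(\sigma(c),\tau,z_1,\dots,z_m,\tau',z'_1,\dots,z'_n)$ of $\cZ$. Conjugation preserves degrees and heights, so \eqref{eq:tau} and Lemma \ref{lem:height} give
\[ |\tau|,\ |\tau'|,\ |z_i|,\ |z'_i|\ll D^2. \]
In the corresponding uniformizations, $\sigma(\phi)$ is multiplication by some $u\neq0$, and $u\Lambda_{\tau'}$ has index $\deg\phi$ in $\Lambda_\tau$. Comparing covolumes gives $|u|^2\Im\tau'=(\deg\phi)\Im\tau$, whence $|u|\ll D^3$. The three numbers
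\[ u,\qquad u\tau',\qquad\sum\alpha_iz_i+u\sum\beta_iz'_i \]
lie in $\Lambda_\tau$ and have absolute value $\ll D^{\eta+5}$. By \eqref{eq:lattice}, their six integer coordinates in the basis $1,\tau$ are also $\ll D^{\eta+5}$. So all the points $p$ belong to one set $\cZ_{\alpha,\beta}(T)$ with $T\ll D^{\eta+5}$.

Proposition \ref{prop:main} with $\eps=1/(2\eta+10)$ now gives
\[ D\ll\#\cZ_{\alpha,\beta}(T)\ll D^{1/2}. \]
Thus $D$ is bounded on $\Sigma$, and by Lemma \ref{lem:height} so is $h(j_2(c))$. By Northcott's theorem, $j_2$ takes finitely many values on $\Sigma$. Since $j_2$ is not constant, $\Sigma$ is finite. \qed

\end{document}
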